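# Fundamental Frobenius tori of compatible systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a number field, and consider a semisimple $E$-compatible system with connected algebraic monodromy groups $\mathbf G_\lambda$. We prove that, for a set of Frobenius elements of density one, the connected centralizer is a fundamental torus of $\mathbf G_\lambda$ at arbitrarily many places $\lambda$. No purity assumption and no real place of $E$ are needed. This answers a question of Hui. It also shows that the anisotropy condition in his criterion for a common $E$-form holds for almost every Frobenius torus when $E$ is totally imaginary. The result falls short of the main conjectures of the subject: it gives no new case of the Mumford–Tate conjecture or of Larsen's maximality conjecture.

## 1. Introduction

### 1.1. Frobenius tori and common forms

The Mumford–Tate conjecture predicts that the connected $\ell$-adic monodromy groups of a motive over a number field are the localizations of a single rational group. Hui [Hu] constructs such common forms, under suitable hypotheses, by starting from a Frobenius torus.

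We treat two cases together.

- The group $\Pi$ is the absolute Galois group of a number field $K$, and $t$ runs over the finite places of $K$ outside a finite set.
- The group $\Pi$ is $\pi_1(X)$ for a smooth geometrically connected variety $X$ of positive dimension over a finite field of characteristic $p$, and $t$ runs over the closed points of $X$. In this case all primes $\ell$ and places $\lambda$ are prime to $p$.

Write $\mathrm{Fr}_t$ for a Frobenius element, $q_t$ for the size of the residue field and $p_t$ for its characteristic. Density always means Dirichlet density.

Let
$$\rho_\bullet=\{\rho_\lambda:\Pi\to \mathrm{GL}_n(E_\lambda)\}_\lambda$$
be a semisimple $E$-compatible system. Thus for $\lambda\nmid p_t$ the representation $\rho_\lambda$ is unramified at $t$, and the characteristic polynomial $P_t$ of $\rho_\lambda(\mathrm{Fr}_t)$ has coefficients in $E$ and does not depend on $\lambda$. **We assume throughout that the Zariski closure $\mathbf G_\lambda$ of the image of $\rho_\lambda$ is connected.** It is then reductive.

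The *Frobenius torus* $\mathbf T_{t,\lambda}\subset\mathbf G_\lambda$ is the identity component of the smallest algebraic group containing the semisimple part of $\rho_\lambda(\mathrm{Fr}_t)$. As $\lambda\nmid p_t$ varies, these tori come from one $E$-torus $\mathbf T_t\subset \mathrm{GL}_{n,E}$, which is determined by $P_t$.

**Theorem A** (Serre; see [LP97, Thm. 1.2] and [Hu, §3.3.1]). *Suppose $\Pi$ is the Galois group of a number field. Assume that there is a finite set $Q\subset\mathbb Q$ such that every root $\alpha$ of every $P_t$ has the following properties.*

*(a) All complex absolute values of $\alpha$ agree.*

*(b) The number $\alpha$ is a unit away from $p_t$.*

*(c) We have $w(\alpha)/w(q_t)\in Q$ for every valuation $w$ above $p_t$.*

*Then, for $t$ in a set of density one, $\mathbf T_{t,\lambda}$ is a maximal torus of $\mathbf G_\lambda$ for all $\lambda\nmid p_t$.*

These hypotheses hold for the cohomology of smooth projective varieties. The following criterion passes from a torus to a reductive group.

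**Theorem B** ([Hu, Main theorem II(i)]). *Let connected reductive groups $\mathbf G_\lambda\subset\mathrm{GL}_{n,E_\lambda}$ be given for all finite places $\lambda$ of $E$. Assume the following.*

*(a) A torus $\mathbf T\subset \mathrm{GL}_{n,E}$ localizes to a maximal torus $\mathbf T_\lambda$ of every $\mathbf G_\lambda$.*

*(b) There is a split connected reductive group with split maximal torus $\mathbf T^{\rm sp}\subset\mathbf G^{\rm sp}\subset\mathrm{GL}_{n,E}$ which is conjugate over each $\overline E_\lambda$ to $\mathbf T_\lambda\subset\mathbf G_\lambda$.*

*(c) These conjugations can be chosen so that they all induce one isomorphism $f:\mathbf T^{\rm sp}_{\overline E}\to\mathbf T_{\overline E}$.*

*(d) Let $\mathbf C$ be the center of $\mathbf G^{\rm sp}$. The $E$-torus $\mathbf T/f(\mathbf C)$ is anisotropic at every real place of $E$ and at one or more places of $E$.*

*Then there is a connected reductive $E$-group $\mathbf G\supset\mathbf T$ such that $(\mathbf T\subset\mathbf G)_{E_\lambda}\cong(\mathbf T_\lambda\subset\mathbf G_\lambda)$ for all $\lambda$.*

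Condition (d) kills a Tate–Shafarevich group which contains the obstruction to the existence of $\mathbf G$. For a pure system, Hui verifies (d) using a real place of $E$. If $E$ is totally imaginary, a finite place must be used instead.

A maximal torus of $\mathbf G_\lambda$ is called *fundamental* if its $E_\lambda$-rank is as small as possible. This is equivalent to its image in the adjoint group $\mathbf G_\lambda^{\rm ad}$ being anisotropic [PR94, Thm. 6.21]. Put
$$\mathcal S=\{t:\ \mathbf T_{t,\lambda}\text{ is a fundamental torus of }\mathbf G_\lambda\text{ for some finite }\lambda\nmid p_t\}.$$
Question Q of [Hu, §3.3.2] asks for the density of $\mathcal S$ when $E$ is totally imaginary. It is left open there whether $\mathcal S$ is non-empty.

### 1.2. The results of the paper

Call $g\in\mathbf G_\lambda(E_\lambda)$ *elliptic* if it is regular semisimple and its connected centralizer is a fundamental torus. Our first theorem imposes no condition on the roots of $P_t$.

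**Theorem 1.1.** *Put $c=1/(2\cdot n!)$. There is a set $\mathcal L$ of primes, obtained from the primes that split completely in $E$ by removing a set of density zero, with the following property. Let $\ell_1,\dots,\ell_m\in\mathcal L$ be distinct, and let $\lambda_i$ be a place of $E$ above $\ell_i$. Then the set of $t$ such that*
$$\#\{i:\rho_{\lambda_i}(\mathrm{Fr}_t)\text{ is elliptic}\}\le cm/2$$
*has upper density at most $e^{-cm/8}$.*

**Corollary 1.2.** *Assume the hypotheses of Theorem A, and let $E$ be any number field. For every $k\geq1$, the set of $t$ for which $\mathbf T_{t,\lambda}$ is fundamental at $k$ or more places $\lambda$ has density one. In particular $\mathcal S$ has density one.*

This answers Question Q. Hypothesis R, which is assumed in that question, is not used.

**Corollary 1.3.** *Assume the hypotheses of Theorem A, and let $E$ be totally imaginary. Suppose that, for $t$ in a set of positive upper density, conditions (a), (b), (c) of Theorem B hold in suitable coordinates with $\mathbf T=\mathbf T_t$ and with $\mathbf T_\lambda=\mathbf T_{t,\lambda}$ for $\lambda\nmid p_t$. Then the groups $\mathbf G_\lambda$ have a common $E$-form.*

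Theorem 1.1 discards an unspecified set of primes. At a single place of degree one, nothing has to be discarded.

**Theorem 1.4.** *Let $\lambda$ be any place with $E_\lambda=\mathbb Q_\ell$, and let $\mathbf S$ be any maximal torus of $\mathbf G_\lambda$. The set of $t$ for which $\rho_\lambda(\mathrm{Fr}_t)$ is regular semisimple, with connected centralizer conjugate to $\mathbf S$ under $\mathbf G_\lambda(\mathbb Q_\ell)$, has positive lower density.*

The restriction on $E_\lambda$ cannot be omitted; see §3.4.

The main input is Larsen's density one maximality theorem [Lar95]. The idea of prescribing a torus independently at several auxiliary primes is not new. It appears in the work of Larsen–Pink [LP92], Chavdarov [Ch97], Prasad–Rapinchuk [PrR03], Jouve–Kowalski–Zywina [JKZ13] and Zywina [Zy14]. Of these, [Zy14] is the closest: it treats Frobenius elements of abelian varieties. We apply the idea with arbitrary coefficient fields. We count in every coset of the derived group, so that $\Pi$ need not be replaced by an open subgroup.

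### 1.3. The structure of the paper

Section 2 proves a statement about profinite groups which does not involve Frobenius elements. Section 3 verifies its hypotheses for compatible systems and deduces the results of §1.2. Quoted results carry letters, and results proved here carry numbers.

## 2. The main theorem

### 2.1. Statement

Let $\mathcal G$ be an adjoint semisimple group scheme over $\mathbb Z_\ell$, with simply connected cover $\mathcal G^{\rm sc}$. For $R=\mathbb Z_\ell$ or $\mathbb F_\ell$, write $\mathcal G(R)^+$ for the image of $\mathcal G^{\rm sc}(R)$ in $\mathcal G(R)$.

**Main theorem 2.1.** *For every $n$ there is an integer $\ell_0\geq5$ with the following property. Let $\ell_1,\dots,\ell_m\geq\ell_0$ be distinct primes. For each $i$, let $\mathcal G_i$ be an adjoint semisimple group scheme over $\mathbb Z_{\ell_i}$, of rank at most $n$ and with Weyl group of order at most $n!$. Let $\mathcal T_i\subset\mathcal G_i$ be a maximal torus.*

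*Let $\Pi$ be a profinite group with Haar probability measure, and let $r_i:\Pi\to\mathcal G_i(\mathbb Z_{\ell_i})$ be continuous homomorphisms whose images contain $\mathcal G_i(\mathbb Z_{\ell_i})^+$. Put $c=1/(2\cdot n!)$.*

*Then there is an open and closed conjugation-invariant set $U\subset\Pi$ of measure at least $1-e^{-cm/8}$ with the following property. For each $\sigma\in U$ there are more than $cm/2$ indices $i$ such that $r_i(\sigma)$ is $\mathcal G_i(\mathbb Z_{\ell_i})$-conjugate to a regular element of $\mathcal T_i(\mathbb Z_{\ell_i})$.*

### 2.2. Counting in a coset

Fix one index and omit it from the notation. Put
$$G=\mathcal G(\mathbb F_\ell),\qquad G^+=\mathcal G(\mathbb F_\ell)^+,\qquad T=\mathcal T(\mathbb F_\ell).$$
Let $W$ be the absolute Weyl group and $r$ the rank. An element of $T$ is *strongly regular* if its stabilizer in $W$ is trivial. Its centralizer is then $\mathcal T_{\mathbb F_\ell}$. Let $\Omega\subset G$ be the set of $G$-conjugates of strongly regular elements of $T$.

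**Lemma 2.2.** *If $\ell$ is sufficiently large in terms of $n$, then every coset $C$ of $G^+$ in $G$ satisfies*
$$|\Omega\cap C|\geq |C|/(2|W|).$$

*Proof.* This is clear for $r=0$, so assume $r>0$. Let $Z$ be the center of $\mathcal G^{\rm sc}_{\mathbb F_\ell}$. Its order is bounded in terms of $n$, so it is étale for large $\ell$. By Lang's theorem, the boundary map identifies $G/G^+$ with the abelian group $H^1(\mathbb F_\ell,Z)$. The order $d$ of this group is bounded in terms of $n$.

Apply Lang's theorem to the maximal torus of $\mathcal G^{\rm sc}_{\mathbb F_\ell}$ lying above $\mathcal T_{\mathbb F_\ell}$. It shows that $T$ also surjects onto $H^1(\mathbb F_\ell,Z)$. Hence
$$|T\cap C|=|T|/d\geq(\ell-1)^r/d.$$

If $x\in T$ is not strongly regular, its stabilizer $W_x$ is a nontrivial Frobenius-stable subgroup of $W$. The fixed group of $W_x$ in $\mathcal T_{\mathbb F_\ell}$ is defined over $\mathbb F_\ell$ and has dimension less than $r$. Its number of components is bounded in terms of $n$, because only finitely many adjoint root data occur. The number of possible subgroups $W_x$ is bounded in the same way.

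Thus at most $B(\ell+1)^{r-1}$ elements of $T$ fail to be strongly regular, where $B$ depends only on $n$. For large $\ell$, the set $T\cap C$ therefore contains at least $|T|/(2d)$ strongly regular elements.

The $G$-conjugacy class of such an element has $|G|/|T|$ members and meets $T$ in at most $|W|$ points. It is contained in $C$, since $G/G^+$ is abelian. Consequently
$$|\Omega\cap C|\geq\frac{|T|}{2d}\cdot\frac1{|W|}\cdot\frac{|G|}{|T|}=\frac{|C|}{2|W|}.\qquad\square$$

### 2.3. Lifting

**Lemma 2.3.** *If $g\in\mathcal G(\mathbb Z_\ell)$ reduces to an element of $\Omega$, then $g$ is $\mathcal G(\mathbb Z_\ell)$-conjugate to a regular element of $\mathcal T(\mathbb Z_\ell)$.*

*Proof.* The map $\mathcal G(\mathbb Z_\ell)\to G$ is onto. After conjugating, we may assume that the reduction $\bar g$ is a strongly regular element of $T$. No root takes the value $1$ on $\bar g$, since otherwise the corresponding reflection would fix $\bar g$.

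Consider the morphism
$$\mathcal G\times\mathcal T\longrightarrow\mathcal G,\qquad(h,x)\longmapsto hxh^{-1}.$$
After translation, its differential at $(1,\bar g)$ is
$$(Y,H)\longmapsto(\mathrm{Ad}(\bar g)^{-1}-1)Y+H.$$
The root space decomposition shows that this map is surjective. So the morphism is smooth at $(1,\bar g)$. Hensel's lemma gives $h\in\mathcal G(\mathbb Z_\ell)$ and $x\in\mathcal T(\mathbb Z_\ell)$ with $g=hxh^{-1}$ and $\bar x=\bar g$. The element $x$ is regular because its reduction is. $\square$

### 2.4. Independence

Let $G_i$, $G_i^+$ and $\Omega_i$ be the objects of §2.2 for the index $i$. Let $D$ be the image of $\Pi$ in $\prod_iG_i$.

**Lemma 2.4.** *The group $D$ contains $\prod_iG_i^+$.*

*Proof.* As $\ell_i\geq5$, the group $G_i^+$ is a product of non-abelian finite simple groups of Lie type in characteristic $\ell_i$. In particular it is perfect.

The projection of $D$ to $G_i$ contains $G_i^+$, by the hypothesis on $r_i$ and the smoothness of $\mathcal G_i^{\rm sc}$. The quotient $G_i/G_i^+$ is abelian. Hence $[D,D]$ is a subgroup of $\prod_iG_i^+$ which surjects onto each factor.

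Finite simple groups of Lie type in distinct characteristics $\geq5$ are not isomorphic (Artin; see [Se13, §6]). So the groups $G_i^+$ have no composition factor in common. Goursat's lemma and induction on $m$ give $[D,D]=\prod_iG_i^+$. $\square$

### 2.5. Proof of the main theorem

Choose $\ell_0\geq5$ so that Lemma 2.2 applies to all $\ell\geq\ell_0$. For $x=(x_i)\in D$, put
$$N(x)=\#\{i:x_i\in\Omega_i\}.$$
By Lemma 2.4, the group $D$ is a disjoint union of products $C_1\times\cdots\times C_m$, where $C_i$ is a coset of $G_i^+$. Give such a product its uniform measure. The events $x_i\in\Omega_i$ are independent, and each has probability at least $c$ by Lemma 2.2.

Thus $N$ is a sum of independent Bernoulli variables with mean $\mu\geq cm$. Chernoff's inequality gives
$$\Pr(N\leq cm/2)\leq\Pr(N\leq\mu/2)\leq e^{-\mu/8}\leq e^{-cm/8}.$$
The bound holds on each product, hence on $D$.

Let $U\subset\Pi$ be the inverse image of $\{x\in D:N(x)>cm/2\}$. It is open and closed. It is conjugation-invariant because every $\Omega_i$ is. Lemma 2.3 shows that it has the required property. $\square$

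## 3. Frobenius tori of compatible systems

### 3.1. Maximality

Let $\{R_\ell:\Pi\to\mathrm{GL}_N(\mathbb Q_\ell)\}$ be a semisimple $\mathbb Q$-compatible system. Let $\mathbf H_\ell$ be the identity component of the Zariski closure of $R_\ell(\Pi)$. Write $\mathbf H_\ell^{\rm ss}$ for its quotient by the radical, and $\mathbf H_\ell^{\rm sc}$ for the simply connected cover of that quotient. Map $R_\ell(\Pi)\cap\mathbf H_\ell(\mathbb Q_\ell)$ to $\mathbf H_\ell^{\rm ss}(\mathbb Q_\ell)$, and let $\Gamma_\ell^{\rm sc}\subset\mathbf H_\ell^{\rm sc}(\mathbb Q_\ell)$ be the inverse image of the resulting subgroup.

**Theorem C** (Larsen [Lar95, Thm. 3.17]). *For $\ell$ in a set of density one, $\Gamma_\ell^{\rm sc}$ is a hyperspecial maximal compact subgroup of $\mathbf H_\ell^{\rm sc}(\mathbb Q_\ell)$.*

We apply this to the restriction of scalars $R_\ell=\bigoplus_{\lambda\mid\ell}\rho_\lambda$. It is $\mathbb Q$-compatible, with Frobenius polynomials $N_{E/\mathbb Q}P_t$. Let $\mathcal L$ be the set of primes $\ell\geq\ell_0$ which split completely in $E$ and satisfy the conclusion of Theorem C. Write
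$$r_\lambda:\Pi\to\mathbf G_\lambda^{\rm ad}(E_\lambda)$$
for the homomorphism induced by $\rho_\lambda$.

**Proposition 3.1.** *Let $\ell\in\mathcal L$ and $\lambda\mid\ell$. Then $\mathbf G_\lambda^{\rm ad}$ has an adjoint semisimple model $\mathcal G_\lambda$ over $\mathbb Z_\ell$ such that*
$$\mathcal G_\lambda(\mathbb Z_\ell)^+\subset r_\lambda(\Pi)\subset\mathcal G_\lambda(\mathbb Z_\ell).$$

*Proof.* Here $E_\lambda=\mathbb Q_\ell$, and projection to the $\lambda$-component maps $\mathbf H_\ell$ onto the connected group $\mathbf G_\lambda$. Hence $\mathbf G_\lambda^{\rm sc}$ is a direct factor of $\mathbf H_\ell^{\rm sc}$. The projection $J$ of $\Gamma_\ell^{\rm sc}$ to this factor is hyperspecial, and its image in $\mathbf G_\lambda^{\rm ad}(\mathbb Q_\ell)$ lies in $r_\lambda(\Pi)$.

Let $x$ be the vertex of the Bruhat–Tits building whose stabilizer in $\mathbf G_\lambda^{\rm sc}(\mathbb Q_\ell)$ is $J$. It is the only point fixed by $J$, because a maximal parahoric subgroup determines its facet.

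The compact group $r_\lambda(\Pi)$ fixes some point of the building. That point is fixed by $J$, so it equals $x$. Let $\mathcal G_\lambda$ be the model attached to the hyperspecial vertex $x$. The stabilizer of $x$ in the adjoint group is $\mathcal G_\lambda(\mathbb Z_\ell)$, and $J=\mathcal G_\lambda^{\rm sc}(\mathbb Z_\ell)$ [Ti79, §3.8]. This gives both inclusions. $\square$

### 3.2. Proofs of Theorem 1.1 and its corollaries

**3.2.1. Proof of Theorem 1.1.** The rank of $\mathbf G_{\lambda_i}$ is at most $n$. Its Weyl group acts faithfully on the set of weights of a faithful $n$-dimensional representation, so it has order at most $n!$. By Proposition 3.1, the homomorphisms $r_{\lambda_i}$ satisfy the hypotheses of Main theorem 2.1.

Every semisimple group over a finite field has an anisotropic maximal torus. One may take the torus attached to a twisted Coxeter element, since such an element has no nonzero fixed vector [Sp74, §7]. Choose such a torus in the special fiber of $\mathcal G_{\lambda_i}$.

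The scheme of maximal tori is smooth, so this torus lifts to a maximal torus $\mathcal T_i$ over $\mathbb Z_{\ell_i}$. The generic fiber of $\mathcal T_i$ is unramified, and Frobenius acts on its characters as it does on those of the special fiber. So the generic fiber is anisotropic.

Suppose $r_{\lambda_i}(\sigma)$ is conjugate to a regular element of $\mathcal T_i(\mathbb Z_{\ell_i})$. Then $\rho_{\lambda_i}(\sigma)$ is regular semisimple, and its connected centralizer maps onto a conjugate of the generic fiber of $\mathcal T_i$. Hence $\rho_{\lambda_i}(\sigma)$ is elliptic.

The set $U$ of Main theorem 2.1 is the inverse image of a union of conjugacy classes in a finite quotient of $\Pi$. By the Chebotarev density theorem, $\{t:\mathrm{Fr}_t\in U\}$ has density at least $1-e^{-cm/8}$. $\square$

**3.2.2. Proof of Corollary 1.2.** The set $\mathcal L$ is infinite. Apply Theorem 1.1 with $m\geq2k/c$, and let $m$ tend to infinity. It follows that, for $t$ in a set of density one, $\rho_\lambda(\mathrm{Fr}_t)$ is elliptic at $k$ or more places $\lambda\nmid p_t$.

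Intersect this set with the set of density one given by Theorem A. For $t$ in the intersection and for each of those places, $\mathbf T_{t,\lambda}$ is a maximal torus centralizing the regular element $\rho_\lambda(\mathrm{Fr}_t)$. It is therefore the connected centralizer of that element, and so it is fundamental. $\square$

**3.2.3. Proof of Corollary 1.3.** By Corollary 1.2, the given set of $t$ meets $\mathcal S$. Choose $t$ in the intersection, and a place $\lambda$ at which $\mathbf T_{t,\lambda}$ is fundamental.

Conditions (b) and (c) identify the localization of $\mathbf T_t/f(\mathbf C)$ at $\lambda$ with the image of $\mathbf T_{t,\lambda}$ in $\mathbf G_\lambda^{\rm ad}$. This image is anisotropic. As $E$ has no real place, condition (d) holds, and Theorem B applies. $\square$

### 3.3. Proof of Theorem 1.4

The group $r_\lambda(\Pi)$ is a compact $\ell$-adic Lie group which is Zariski dense in the connected semisimple $\mathbb Q_\ell$-group $\mathbf G_\lambda^{\rm ad}$. Its Lie algebra is stable under $r_\lambda(\Pi)$, and is therefore an ideal of $\mathrm{Lie}\,\mathbf G_\lambda^{\rm ad}$.

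If this ideal omitted a simple factor, then $r_\lambda(\Pi)$ would have finite image in that factor. This contradicts Zariski density. So $r_\lambda(\Pi)$ is open in $\mathbf G_\lambda^{\rm ad}(\mathbb Q_\ell)$.

Let $\overline{\mathbf S}$ be the image of $\mathbf S$ in $\mathbf G_\lambda^{\rm ad}$. Let $O$ be the set of $\mathbf G_\lambda(\mathbb Q_\ell)$-conjugates of regular elements of $\overline{\mathbf S}(\mathbb Q_\ell)$. The computation of the differential in Lemma 2.3, carried out over $\mathbb Q_\ell$, shows that $O$ is open.

Regular elements of $\overline{\mathbf S}(\mathbb Q_\ell)$ occur in every neighborhood of the identity, so $O$ meets $r_\lambda(\Pi)$. Thus $r_\lambda^{-1}(O)$ is a non-empty open conjugation-invariant subset of $\Pi$. It contains the inverse image of a conjugacy class in some finite quotient of $\Pi$. The Chebotarev density theorem completes the proof. $\square$

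### 3.4. Final remarks

(1) At a place of higher degree there may be no fundamental Frobenius torus at all. Take the system attached to a non-CM elliptic curve over $\mathbb Q$, and extend its coefficients to $E=\mathbb Q(\sqrt{-1},\sqrt3)$. Then $\mathbf G_\lambda=\mathrm{GL}_2$ for all $\lambda$. For $\lambda\mid3$, the field $E_\lambda$ contains every quadratic extension of $\mathbb Q_3$. So every $P_t$ splits over $E_\lambda$, and every $\mathbf T_{t,\lambda}$ is split.

(2) Corollary 1.3 addresses only condition (d) of Theorem B. Its other hypotheses are not proved here. They include the independence of $\mathbf G_\lambda$ over $\overline E_\lambda$, the rigidity condition (c), and condition (a) at the places above $p_t$.

(3) The proof of Theorem 1.1 needs only infinitely many split primes at which the Galois image is maximal. For that reason it gives no information about the exceptional primes in Theorem C. Larsen conjectures that there are only finitely many for systems of geometric origin.

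## References

[Ch97] N. Chavdarov, *The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy*, Duke Math. J. 87 (1997).

[Hu] C. Y. Hui, *On the rationality of algebraic monodromy groups of compatible systems*, arXiv preprint, first version May 2018.

[JKZ13] F. Jouve, E. Kowalski, D. Zywina, *Splitting fields of characteristic polynomials of random elements in arithmetic groups*, Israel J. Math. 193 (2013).

[Lar95] M. Larsen, *Maximality of Galois actions for compatible systems*, Duke Math. J. 80 (1995).

[LP92] M. Larsen, R. Pink, *On $\ell$-independence of algebraic monodromy groups in compatible systems of representations*, Invent. Math. 107 (1992).

[LP97] M. Larsen, R. Pink, *A connectedness criterion for $\ell$-adic Galois representations*, Israel J. Math. 97 (1997).

[PR94] V. Platonov, A. Rapinchuk, *Algebraic groups and number theory*, Academic Press, 1994.

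[PrR03] G. Prasad, A. Rapinchuk, *Existence of irreducible $\mathbb R$-regular elements in Zariski-dense subgroups*, Math. Res. Lett. 10 (2003).

[Se13] J.-P. Serre, *Un critère d'indépendance pour une famille de représentations $\ell$-adiques*, Comment. Math. Helv. 88 (2013).

[Sp74] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).

[Ti79] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1, 1979.

[Zy14] D. Zywina, *The splitting of reductions of an abelian variety*, Int. Math. Res. Not. (2014).
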